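\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{question}[theorem]{\bf Question}
\newtheorem*{question*}{\bf Question}

\newcommand{\Ufin}{\mathscr{U}_{\rm fin}}
\newcommand{\U}{\mathcal{U}}

\title[Polish Groups without Characters]{Quasimorphisms, Wreath Products, \\ and Polish Groups without Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every unitarily representable SIN Polish group is a closed subgroup of a contractible, unitarily representable SIN Polish group which has no non-trivial continuous homomorphism into the unitary group of a finite von Neumann algebra. Thus the two necessary conditions for finite type singled out by Popa do not even guarantee a single non-trivial character. The earlier counterexamples, due to Ando--Matsuzawa--Thom--T\"ornquist and to Pestov, have non-trivial quotients of finite type. We also prove that a countable group $\Gamma$ is non-amenable if and only if it acts on a non-trivial Polish group $N$ of finite type in such a way that $N\rtimes\Gamma$ is SIN and all its characters are trivial on $N$. The main tool is an almost conjugation-invariant positive definite function on a wreath product, built from a quasimorphism of the free group.
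\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the class $\Ufin$ of Polish groups of \emph{finite type}, that is, the groups isomorphic to a closed subgroup of the unitary group $\U(M)$ of a finite von Neumann algebra $M$ with separable predual. Unitary groups always carry the strong operator topology. Popa \cite{Po07} introduced $\Ufin$ as the class of target groups in his cocycle superrigidity theorem. A group in this class is \emph{unitarily representable}: it embeds into $\U(\ell^2)$. It is also \emph{SIN}: its identity has a basis of conjugation-invariant neighborhoods. In \cite[\S6.5]{Po07} he raised the converse.

\begin{question*}[Popa]
Does every unitarily representable SIN Polish group belong to $\Ufin$?
\end{question*}

Ando and Matsuzawa \cite{AM12} answered this positively for amenable groups. They also showed that a Polish group is of finite type exactly when its topology is generated by \emph{characters}, that is, by normalized continuous positive definite functions which are invariant under conjugation. The general answer is negative. Ando, Matsuzawa, Thom and T\"ornquist \cite{AMTT} proved that for a uniformly bounded representation $\pi$ of a countable group $\Gamma$ on a separable Hilbert space $H$, the group $H\rtimes_\pi\Gamma$ is unitarily representable and SIN, and that it is of finite type if and only if $\pi$ is unitarizable. They asked for a connected counterexample, and Pestov \cite{Pestov21} observed that the group $L^0([0,1],H\rtimes_\pi\Gamma)$ of measurable maps is one. It is even homeomorphic to $\ell^2$.

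In these examples the failure is only partial. The first group maps onto $\Gamma$ and the second onto $L^0([0,1],\Gamma)$. Both quotients are of finite type, so both examples have many characters. On the other hand, Carderi--Thom \cite{CT18} and Schneider--Thom \cite{ST26} found SIN groups without non-trivial characters, but those groups have no non-trivial unitary representations at all. One could therefore still hope that a unitarily representable SIN group always has \emph{some} non-trivial representation in a finite von Neumann algebra. We show that this is false, and that a counterexample can be made to contain any prescribed unitarily representable SIN Polish group. We also determine which countable groups produce the corresponding phenomenon in semidirect products.

\begin{theorem}[Main Theorem]\label{thm:main}
\mbox{}
\begin{itemize}
\item[{\rm(a)}] Every unitarily representable {\rm SIN} Polish group $K$ embeds as a closed subgroup into a Polish group $G$ with the following properties.
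\begin{itemize}
\item[{\rm(1)}] $G$ is unitarily representable, {\rm SIN}, and homeomorphic to $\ell^2$.
\item[{\rm(2)}] Every continuous homomorphism from $G$ to the unitary group of a finite von Neumann algebra is trivial. Equivalently, the only character of $G$ is the constant function $1$.
\end{itemize}
\item[{\rm(b)}] For a countable discrete group $\Gamma$, the following are equivalent.
\begin{itemize}
\item[{\rm(i)}] $\Gamma$ is not amenable.
\item[{\rm(ii)}] $\Gamma$ acts by topological automorphisms on some $N\in\Ufin$ so that $N\rtimes\Gamma$ is {\rm SIN} but not of finite type.
\item[{\rm(iii)}] Every $K\in\Ufin$ embeds as a closed subgroup into some $N\in\Ufin$, abelian if $K$ is abelian, on which $\Gamma$ acts so that $N\rtimes\Gamma$ is unitarily representable and {\rm SIN}, and every continuous homomorphism from $N\rtimes\Gamma$ to the unitary group of a finite von Neumann algebra is trivial on $N$.
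\end{itemize}
\end{itemize}
\end{theorem}

The conclusion in (b)(iii) is the strongest one available for a semidirect product, because the discrete quotient $\Gamma$ is always of finite type.

Part (b) is related to Dixmier's problem, which asks whether every non-amenable group has a uniformly bounded representation that is not unitarizable. A recent preprint \cite{OAI26} gives a positive solution for discrete groups. Together with \cite{AMTT}, it yields the implication (i)$\Rightarrow$(ii) with $N$ a Hilbert space. What is new in (b) is condition (iii). Our proof uses neither of these two results, and it says nothing about Dixmier's problem, since our groups $N$ are not Hilbert spaces. As in the work of Monod--Ozawa \cite{MO10} on that problem, we pass from free groups to all non-amenable groups by means of the Gaboriau--Lyons theorem \cite{GL09}.

We now describe the proof. Part (a) is Theorem \ref{thm:A}. In part (b), the implication (i)$\Rightarrow$(iii) is Theorem \ref{thm:B}, the implication (iii)$\Rightarrow$(ii) is clear, and (ii)$\Rightarrow$(i) is Corollary \ref{cor:amenable}.

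The obstruction we use is the finiteness of projections. Let $\rho\colon G\to\U(M)$ be a homomorphism with $M$ finite. For a subgroup $L\le G$, let $e(L)\in M$ be the projection onto the orthogonal complement of the $L$-fixed vectors. If $aLa^{-1}\subset L$ and $bLb^{-1}\subset L$, then $e(L)$ commutes with $\rho(a)$ and $\rho(b)$. So if $\rho(L)$ is uniformly close to $1$, then so is the image of the group generated by all conjugates of $L$ under $\langle a,b\rangle$. The standard example of this situation is a wreath product over the free group $\Lambda=\langle a,b\rangle$, where $L$ consists of the configurations supported on the monoid $P$ of positive words.

We therefore need a way of measuring subsets of $\Lambda$ which is almost translation invariant, which gives rise to positive definite functions, and for which $P$ is small although $\Lambda$ is not. It is supplied by a Brooks quasimorphism \cite{Brooks81} that vanishes on $P$ and is unbounded. We reduce it modulo a large integer and measure a set by the size of a neighborhood of its image in the resulting circle. Iterating the wreath product, with summable errors, proves (a). Two ideas here have precedents. Reducing a quasimorphism to obtain an almost homomorphism into the circle is a familiar device, see e.g.\ \cite{Rolli09}. Measuring a configuration through the sets which its support meets is in the spirit of Cornulier--Stalder--Valette \cite{CSV12}.

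To start the iteration at an arbitrary group $K$, we need a quantitative form of Popa's two conditions. It shows that they amount to finite type up to an arbitrarily small multiplicative error.

\begin{theorem}[see Theorem \ref{thm:gauge}]\label{thm:intro2}
A Polish group $G$ is unitarily representable and {\rm SIN} if and only if, for every $\varepsilon>0$, there is a continuous positive definite function $\varphi\colon G\to[0,1]$ with $\varphi(1)=1$ which generates the neighborhoods of the identity and satisfies
\[
1-\varphi(hgh^{-1})\le(1+\varepsilon)\bigl(1-\varphi(g)\bigr),\qquad g,h\in G.
\]
\end{theorem}

The case $\varepsilon=0$ characterizes $\Ufin$. The groups in Theorem \ref{thm:main}(a) have such a function for every $\varepsilon>0$, and yet they have no non-trivial character.

\section{The class $\Ufin$ and almost invariant positive definite functions}

By an \emph{embedding} of topological groups we mean an isomorphism onto a closed subgroup. We use the basic facts on positive definite functions in \cite[Appendix C]{BHV08}. Such functions are stable under products, averages, pointwise limits and extension by zero from a subgroup. By Schoenberg's theorem, $g\mapsto\exp(-t\|\pi(g)\xi-\xi\|^2)$ is positive definite for every unitary representation $\pi$, vector $\xi$ and $t>0$.

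\begin{definition}
A \emph{gauge} on a group $G$ is a function $\psi\colon G\to[0,1]$ which vanishes exactly at the identity and for which $1-\psi$ is positive definite. Let $C\ge1$.
\begin{itemize}
\item[(i)] An automorphism $\alpha$ of $G$ is \emph{$C$-Lipschitz} if $\psi\circ\alpha\le C\psi$.
\item[(ii)] The gauge is \emph{$C$-invariant} if all inner automorphisms are $C$-Lipschitz.
\item[(iii)] If $G$ is a topological group, the gauge is \emph{compatible} if it is continuous and the sets $\{\psi<\varepsilon\}$, $\varepsilon>0$, form a neighborhood basis of the identity.
\end{itemize}
\end{definition}

A $C$-invariant gauge defines a group topology on $G$. When this topology is separable, $G$ has a completion $\overline G$, which is a unitarily representable SIN Polish group (Proposition \ref{prop:completion}). All our examples are obtained in this way. The last assertion of the next theorem is the criterion of \cite{AM12}.

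\begin{theorem}\label{thm:gauge}
For a Polish group $G$, the following are equivalent.
\begin{itemize}
\item[{\rm(i)}] $G$ is unitarily representable and {\rm SIN}.
\item[{\rm(ii)}] $G$ has a compatible $C$-invariant gauge for some $C\ge1$.
\item[{\rm(iii)}] $G$ has a compatible $C$-invariant gauge for every $C>1$.
\end{itemize}
Moreover, $G$ is of finite type if and only if it has a compatible $1$-invariant gauge.
\end{theorem}

\begin{proof}
The implication (iii)$\Rightarrow$(ii) is trivial. The implication (ii)$\Rightarrow$(i) and the ``if'' part of the last assertion follow from Proposition \ref{prop:completion}. If $G\subset\U(M)$ and $\tau$ is a faithful normal tracial state on $M$, then $1-\exp(-\|g-1\|_2^2)$ is a compatible $1$-invariant gauge.

(i)$\Rightarrow$(iii). Regard $G$ as a subgroup of $\U(\ell^2)$, let $(\xi_i)_{i\ge1}$ be an orthonormal basis, and put $\chi(g):=\sum_i2^{-i}\|g\xi_i-\xi_i\|^2$. Then $\chi$ is continuous, the sets $\{\chi<t\}$ form a neighborhood basis of $1$, and $e^{-t\chi}$ is positive definite for all $t>0$. Given $C>1$, choose $\theta,\eta\in(0,1)$ with
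\[
\eta+\theta^{-1}\le C(1-e^{-1/\eta}).
\]
Since $G$ is SIN, we can choose inductively numbers $1=t_0>t_1>\cdots$ tending to $0$ such that
\begin{equation}\label{eq:tk}
\chi(g)<t_{k+1}/\eta\quad\Longrightarrow\quad\chi(hgh^{-1})\le\eta\,\theta^{k+2}t_k\quad\text{for all }h\in G.
\end{equation}
Define
\[
\psi:=(1-\theta)\sum_{k\ge0}\theta^k\bigl(1-e^{-\chi/t_k}\bigr).
\]
This is a continuous gauge. It is compatible because $\psi\ge(1-\theta)(1-e^{-\chi})$.

Let $g\ne1$, and let $m\ge0$ be minimal with $\chi(g)\ge t_m/\eta$. The terms with $k\ge m$ give
\[
\psi(g)\ge(1-e^{-1/\eta})\,\theta^m.
\]
It remains to check that $\psi(hgh^{-1})\le\eta\theta^m+\theta^{m-1}$ for all $h$. For $m\le1$ this holds because $\psi\le1$. For $m\ge2$ we have $\chi(g)<t_{m-1}/\eta$, so \eqref{eq:tk} gives $\chi(hgh^{-1})/t_k\le\eta\theta^m$ for every $k\le m-2$. These terms contribute at most $\eta\theta^m$ to $\psi(hgh^{-1})$, and the terms with $k\ge m-1$ contribute at most $\theta^{m-1}$.
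\end{proof}

The next two lemmas let us pass to products and to semidirect products.

\begin{lemma}\label{lem:product}
Let $C\ge1$ and let $x_i,y_i\in[0,1]$ satisfy $y_i\le Cx_i$ for $1\le i\le n$. Then
\[
1-\prod_i(1-y_i)\le C\Bigl(1-\prod_i(1-x_i)\Bigr).
\]
\end{lemma}

\begin{proof}
By induction it is enough to treat $n=2$. The right hand side is increasing in each $x_i$, so we may assume that $x_i=y_i/C$. The inequality then reads $y_1+y_2-y_1y_2\le y_1+y_2-y_1y_2/C$.
\end{proof}

\begin{lemma}\label{lem:semidirect}
Let $\psi$ be a $C$-invariant gauge on $N$, and let $\Gamma$ act on $N$ by $C'$-Lipschitz automorphisms. Extend $\psi$ to $N\rtimes\Gamma$ by the value $1$ outside $N$. The extension is a $CC'$-invariant gauge. If $\psi$ is compatible with a group topology on $N$ and $\Gamma$ is discrete, then the extension is compatible with the product topology.
\end{lemma}

\begin{proof}
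The positive definite function $1-\psi$ has been extended by zero, so the extension is a gauge. The complement of $N$ is conjugation-invariant, and $\psi$ is constant on it. On $N$, conjugation by an element of $N\rtimes\Gamma$ is the composition of an inner automorphism of $N$ with the action of an element of $\Gamma$. The last assertion holds because $N$ is open.
\end{proof}

The amenable case of Theorem \ref{thm:main}(b) follows from the averaging argument of \cite{AM12}.

\begin{corollary}\label{cor:amenable}
Let a countable amenable group $\Gamma$ act on $N\in\Ufin$ by topological automorphisms. If $N\rtimes\Gamma$ is {\rm SIN}, then it is of finite type.
\end{corollary}

\begin{proof}
Let $\psi$ be a compatible $1$-invariant gauge on $N$ and let $\mathfrak m$ be a left invariant mean on $\Gamma$. Put $\psi'(g):=\mathfrak m\bigl(s\mapsto\psi(s^{-1}\cdot g)\bigr)$. Then $1-\psi'$ is positive definite and invariant under $\Gamma$ and under conjugation. By the SIN property, for each $\varepsilon>0$ there is $\delta>0$ such that $\psi(g)<\delta$ implies $\psi(s\cdot g)<\varepsilon$ for all $s\in\Gamma$. Consequently $\psi(g)<\delta$ implies $\psi'(g)\le\varepsilon$, and $\psi(g)\ge\varepsilon$ implies $\psi'(g)\ge\delta$. A positive definite function which is continuous at $1$ is continuous, so $\psi'$ is a compatible gauge. Now apply Lemma \ref{lem:semidirect} with $C=C'=1$, and Theorem \ref{thm:gauge}.
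\end{proof}

\section{Iterated wreath products without characters}

The aim of this section is to prove Theorem \ref{thm:main}(a).

\begin{theorem}\label{thm:A}
Every unitarily representable {\rm SIN} Polish group $K$ embeds into a unitarily representable {\rm SIN} Polish group $G$, homeomorphic to $\ell^2$, such that every continuous homomorphism from $G$ to the unitary group of a finite von Neumann algebra is trivial.
\end{theorem}

This conclusion is equivalent to the absence of non-trivial characters. Indeed, the GNS representation of a character generates a finite von Neumann algebra. Conversely, composing a continuous homomorphism into $\U(M)$ with a normal tracial state on $M$ gives a character.

Let $\Lambda$ be the free group on $a,b$, and let $P\subset\Lambda$ be the monoid generated by $a$ and $b$, so that $1\in P$. For $w\in\Lambda$, let $q(w)$ be the number of occurrences of $ab^{-1}$ in the reduced word $w$, minus the number of occurrences of $ba^{-1}$. This is one of the counting quasimorphisms of Brooks \cite{Brooks81}.

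\begin{lemma}\label{lem:brooks}
The function $q$ vanishes on $P$, and $q((ab^{-1})^j)=j$ for $j\ge0$. Moreover,
\[
|q(vw)-q(v)-q(w)|\le3,\qquad v,w\in\Lambda.
\]
\end{lemma}

\begin{proof}
The first two assertions are immediate. We have $q(u^{-1})=-q(u)$, and $q$ is additive up to an error of at most $1$ on products without cancellation. Write $v=v'u$ and $w=u^{-1}w'$ so that none of $v'u$, $u^{-1}w'$, $v'w'$ involves cancellation. Adding the three errors gives the inequality.
\end{proof}

Fix integers $n,r\ge1$. We regard $q$ as a map to the discrete circle $Z:=\mathbb Z/nr\mathbb Z$, and we let $J:=\{0,\dots,r-1\}\subset Z$. For $m\in Z$ and $F\subset\Lambda$, define
\[
W_m:=\{w\in\Lambda;\ m\in q(w)+J\},\qquad
\nu(F):=\frac{|\{m\in Z;\ W_m\cap F\ne\emptyset\}|}{nr}=\frac{|q(F)+J|}{nr}.
\]
We also put $A:=\{(ab^{-1})^{jr};\ 0\le j<n\}$.

\begin{lemma}\label{lem:nu}
The following statements hold.
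\begin{itemize}
\item[{\rm(i)}] Each $W_m$ contains exactly one point of $A$.
\item[{\rm(ii)}] $\nu(P)=1/n$.
\item[{\rm(iii)}] $\nu(vF)\le(1+6/r)\,\nu(F)$ for all $v\in\Lambda$ and $F\subset\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
The arcs $q(w)+J$, $w\in A$, partition $Z$, and $q(P)+J=J$. This gives (i) and (ii). For (iii), let $E:=q(F)+J$. We may assume that $E\neq Z$. Each maximal arc of $E$ has at least $r$ points, so there are at most $|E|/r$ such arcs. By Lemma \ref{lem:brooks},
\[
q(vF)+J\subset q(v)+E+\{-3,\dots,3\},
\]
and the set on the right has at most $|E|+6|E|/r$ points.
\end{proof}

For a group $G$ and $F\subset\Lambda$, we write $G^{(F)}$ for the group of finitely supported maps $\Lambda\to G$ with support in $F$. The group $\Lambda$ acts on $G^{(\Lambda)}$ by the shifts $(v\cdot f)(w):=f(v^{-1}w)$. Let $\iota\colon G\to G^{(\Lambda)}$ be the homomorphism sending $g$ to the map equal to $g$ on $A$ and to $1$ elsewhere. The following proposition is the central step of the construction.

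\begin{proposition}\label{prop:wreath}
Let $\psi$ be a gauge on a group $G$. Then
\[
\Psi(f):=1-\frac1{nr}\sum_{m\in Z}\ \prod_{w\in W_m}\bigl(1-\psi(f(w))\bigr)
\]
is a gauge on $G^{(\Lambda)}$ with the following properties.
\begin{itemize}
\item[{\rm(i)}] $\Psi\circ\iota=\psi$.
\item[{\rm(ii)}] $\Psi\le1/n$ on the subgroup $G^{(P)}$.
\item[{\rm(iii)}] Every shift is $(1+6/r)$-Lipschitz.
\item[{\rm(iv)}] An automorphism of $G^{(\Lambda)}$ which acts on each coordinate by some $C$-Lipschitz automorphism of $G$ is $C$-Lipschitz. In particular, $\Psi$ is $C$-invariant if $\psi$ is.
\end{itemize}
\end{proposition}

\begin{proof}
The function $1-\Psi$ is an average of products of positive definite functions. Since the sets $W_m$ cover $\Lambda$, we have $\Psi(f)>0$ for $f\ne1$. So $\Psi$ is a gauge. Assertion (i) follows from Lemma \ref{lem:nu}(i), and (iv) follows from Lemma \ref{lem:product}.

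Given $f$, let $F_f$ be the random subset of the support of $f$ which contains each $w$ independently with probability $\psi(f(w))$. The product over $W_m$ in the definition of $\Psi$ is the probability that $F_f$ misses $W_m$. Hence
\[
\Psi(f)=\mathbb E\,\nu(F_f).
\]
If $f\in G^{(P)}$, then $F_f\subset P$, and (ii) follows from Lemma \ref{lem:nu}(ii). The random sets $F_{v\cdot f}$ and $vF_f$ have the same distribution, so (iii) follows from Lemma \ref{lem:nu}(iii).
\end{proof}

We turn to representations. Every finite von Neumann algebra is a direct sum of algebras with a faithful normal tracial state. To prove that homomorphisms are trivial, it therefore suffices to consider $\rho\colon G\to\U(M)$ where $M$ has such a state $\tau$ and acts on $L^2(M,\tau)$. For a subgroup $L\le G$, let $e(L)$ denote the projection onto the orthogonal complement of the space of $\rho(L)$-fixed vectors. It belongs to $\rho(L)''\subset M$, and it is zero exactly when $\rho$ is trivial on $L$. Its elementary properties are collected in Lemma \ref{lem:support}. In particular, if $\rho$ is continuous and $\psi$ is a compatible gauge on $G$, then
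\begin{equation}\label{eq:delta}
\tau(e(L))\le\delta\Bigl(\sup_L\psi\Bigr),\qquad\text{where}\quad
\delta(t):=\sup_{\psi(g)\le t}\|\rho(g)-1\|_2^2\ \xrightarrow{\ t\to0\ }\ 0.
\end{equation}

\begin{lemma}\label{lem:compress}
Let $L\le G$, and let $S\le G$ be generated by elements $h$ with $hLh^{-1}\subset L$. If $L'$ is the group generated by the conjugates $sLs^{-1}$, $s\in S$, then $e(L')=e(L)$.
\end{lemma}

\begin{proof}
If $hLh^{-1}\subset L$, then $\rho(h)e(L)\rho(h)^*=e(hLh^{-1})\le e(L)$. The two projections have the same trace, so they are equal. Thus $e(L)$ commutes with $\rho(S)$, and
\[
e(L')=\bigvee_{s\in S}\rho(s)e(L)\rho(s)^*=e(L).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Theorem \ref{thm:gauge}, $K$ has a compatible $C$-invariant gauge for some $C$. Let $G_0$ be a countable dense subgroup of $K$, with the restricted gauge. For $k\ge1$, define
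\[
G_k:=G_{k-1}^{(\Lambda)}\rtimes\Lambda.
\]
We give $G_k$ the gauge obtained from that of $G_{k-1}$ by Proposition \ref{prop:wreath} with
\[
n=k,\qquad r=2^k,
\]
followed by Lemma \ref{lem:semidirect}. We identify $G_{k-1}$ with a subgroup of $G_{k-1}^{(\Lambda)}\subset G_k$ by means of the corresponding map $\iota$. By Proposition \ref{prop:wreath}(i), the gauges agree and define a gauge $\psi$ on the countable group $G_\infty:=\bigcup_kG_k$. It is $Ce^6$-invariant, because
\[
\prod_{k\ge1}(1+6\cdot2^{-k})\le e^6.
\]
By Proposition \ref{prop:completion}, the completion $\overline{G_\infty}$ is a unitarily representable SIN Polish group into which $K$ embeds.

Let $\rho\colon\overline{G_\infty}\to\U(M)$ be a continuous homomorphism, with $(M,\tau)$ as above. Consider the subgroup
\[
L_k:=G_{k-1}^{(P)}\subset G_k.
\]
Since $aP\subset P$ and $bP\subset P$, both generators of the copy of $\Lambda$ added at stage $k$ conjugate $L_k$ into itself. The conjugates of $L_k$ under this copy of $\Lambda$ generate $G_{k-1}^{(\Lambda)}$, which contains $G_{k-1}$. Lemma \ref{lem:compress}, Proposition \ref{prop:wreath}(ii) and \eqref{eq:delta} now give
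\[
\tau(e(G_{k-1}))\le\tau\bigl(e(G_{k-1}^{(\Lambda)})\bigr)=\tau(e(L_k))\le\delta(1/k).
\]
The left hand side is non-decreasing in $k$, and the right hand side tends to $0$. Hence $e(G_k)=0$ for all $k$, and $\rho$ is trivial.

Finally we apply the Hartman--Mycielski construction, following Pestov. Let
\[
G:=L^0([0,1],\overline{G_\infty})
\]
be the group of measurable maps, with the topology of convergence in measure. For any non-trivial unitarily representable SIN Polish group, the associated $L^0$-group is unitarily representable and SIN, contains the original group as the closed subgroup of constants \cite{Pestov21}, and is homeomorphic to $\ell^2$ \cite{BP72}. For an interval $I\subset[0,1]$, the maps which are constant on $I$ and equal to $1$ elsewhere form a continuous homomorphic image of $\overline{G_\infty}$. These subgroups generate a dense subgroup of $G$. Therefore every continuous homomorphism from $G$ to the unitary group of a finite von Neumann algebra is trivial.
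\end{proof}

\section{Induction to non-amenable groups}

It remains to prove the implication (i)$\Rightarrow$(iii) of Theorem \ref{thm:main}(b). Throughout this section, $\Gamma$ is a countable non-amenable group and $K\in\Ufin$.

\begin{theorem}\label{thm:B}
The group $K$ embeds into some $N\in\Ufin$, abelian if $K$ is abelian, on which $\Gamma$ acts by topological automorphisms with the following properties. The group $N\rtimes\Gamma$ is unitarily representable and {\rm SIN}, and every continuous homomorphism from $N\rtimes\Gamma$ to the unitary group of a finite von Neumann algebra is trivial on $N$.
\end{theorem}

We first construct an action of a free group. Let $\mathbb F$ be the free group on $a_1,b_1,a_2,b_2,\dots$. Fix a compatible $1$-invariant gauge on $K$ and a countable dense subgroup $N_0\le K$.

\begin{proposition}\label{prop:free}
There are countable groups $N_0\le N_1\le\cdots$, abelian if $K$ is abelian, and a $1$-invariant gauge $\psi$ on $N_\infty:=\bigcup_kN_k$ extending the gauge of $N_0$, with the following property. The group $\mathbb F$ acts on $N_\infty$ by $e^6$-Lipschitz automorphisms, and for each $k\ge1$ there is a subgroup $L_k\le N_\infty$ such that
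\begin{itemize}
\item[{\rm(i)}] $\psi\le1/k$ on $L_k$;
\item[{\rm(ii)}] $a_k\cdot L_k\subset L_k$ and $b_k\cdot L_k\subset L_k$;
\item[{\rm(iii)}] the subgroups $w\cdot L_k$, $w\in\langle a_k,b_k\rangle$, generate $N_k$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $N_k:=N_{k-1}^{(\Lambda)}$, with the gauge given by Proposition \ref{prop:wreath} for $n=k$ and $r=2^k$. Identify $N_{k-1}$ with $\iota(N_{k-1})\le N_k$. The gauges are $1$-invariant and agree with one another.

An automorphism of $N_{k-1}$ acts coordinatewise on $N_k$. The resulting automorphism extends the given one, commutes with the shifts, and has the same Lipschitz constant. By induction we obtain an action of $\Lambda^k=\Lambda^{k-1}\times\Lambda$ on $N_k$, in which $\Lambda^{k-1}$ acts coordinatewise and the last factor acts by shifts. Its Lipschitz constants are at most $\prod_{j\le k}(1+6\cdot2^{-j})\le e^6$. These actions combine to an action of $\bigoplus_{k\ge1}\Lambda$ on $N_\infty$. Let $a_k,b_k$ act as the generators $a,b$ of the $k$-th summand, and put $L_k:=N_{k-1}^{(P)}$. Then (i) is Proposition \ref{prop:wreath}(ii), while (ii) and (iii) are clear.
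\end{proof}

To transfer this action to $\Gamma$, we use the following result.

\begin{theorem}[Gaboriau--Lyons \cite{GL09}]
For every countable non-amenable group $\Gamma$, there are essentially free measure preserving actions of $\Gamma$ and of the free group of rank two on a standard probability space $(X,\mu)$, such that almost every orbit of the free group is contained in an orbit of $\Gamma$.
\end{theorem}

We regard $\mathbb F$ as a subgroup of the free group of rank two. After removing a null set, we may assume that both actions are Borel and free, and that $\mathbb Fx\subset\Gamma x$ for all $x\in X$. All subsets and partitions of $X$ below are Borel.

Let $\mathcal R:=\{(x,y);\ x\in X,\ y\in\Gamma x\}$. Let $D$ be the group, under pointwise multiplication, of all Borel maps $f\colon\mathcal R\to N_\infty$ such that
\[
f(x,wy)=w\cdot f(x,y),\qquad w\in\mathbb F,\ (x,y)\in\mathcal R,
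\]
and such that each $f(x,\cdot)$ is supported on finitely many $\mathbb F$-orbits. We identify $f$ and $f'$ if $f(x,\cdot)=f'(x,\cdot)$ for almost every $x$. The group $\Gamma$ acts on $D$ by
\[
(s\cdot f)(x,y):=f(s^{-1}x,y).
\]

Enumerate $\Gamma=\{s_0=1,s_1,s_2,\dots\}$. From each $\mathbb F$-orbit in $\Gamma x$, select the point $s_jx$ with $j$ minimal, and call the resulting transversal $T(x)$. Note that $x\in T(x)$. Define
\[
\Psi(f):=1-\int_X\prod_{y\in T(x)}\bigl(1-\psi(f(x,y))\bigr)\,d\mu(x),\qquad f\in D.
\]
For $g\in N_\infty$ and $B\subset X$, let $[g,B]\in D$ take the value $w\cdot g$ at $(x,wx)$ for $x\in B$ and $w\in\mathbb F$, and the value $1$ at all other points.

\begin{lemma}\label{lem:D}
The function $\Psi$ is a $1$-invariant gauge on $D$, and the following statements hold.
\begin{itemize}
\item[{\rm(i)}] $\Gamma$ acts on $D$ by $e^6$-Lipschitz automorphisms.
\item[{\rm(ii)}] The map $g\mapsto[g,B]$ is a homomorphism, and $\Psi([g,B])=\mu(B)\psi(g)$.
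\item[{\rm(iii)}] If $w\in\mathbb F$ and $s\in\Gamma$ agree on $B$, then $s\cdot[g,B]=[w\cdot g,wB]$.
\item[{\rm(iv)}] The $\Gamma$-translates of the elements $[g,B]$ generate a dense subgroup of $D$, and $D$ is separable.
\end{itemize}
\end{lemma}

\begin{proof}
The function $1-\Psi$ is an integral of products of conjugation-invariant positive definite functions. Since $f(x,\cdot)$ is determined by its values on $T(x)$, we have $\Psi(f)>0$ for $f\ne1$. Assertions (ii) and (iii) follow from the definitions.

Since $\mu$ is $\Gamma$-invariant, $\Psi(s\cdot f)$ is given by the formula for $\Psi(f)$ with $T(x)$ replaced by $T(sx)$. Both sets are transversals for the $\mathbb F$-orbits in $\Gamma x$, and
\[
\psi(f(x,wy))\le e^6\psi(f(x,y)),\qquad w\in\mathbb F.
\]
So (i) follows from Lemma \ref{lem:product}.

For (iv), note that
\begin{equation}\label{eq:hamming}
\Psi(f^{-1}f')\le\mu\{x;\ f(x,\cdot)\ne f'(x,\cdot)\}.
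\end{equation}
For $x\in B$, the map $(s^{-1}\cdot[g,sB])(x,\cdot)$ is supported on $\mathbb Fsx$ and takes the value $g$ at $sx$. For $x\notin B$ it is trivial. Given $f\in D$, partition $X$ into countably many pieces on each of which the finite set
\[
\{(j,f(x,s_jx));\ s_jx\in T(x),\ f(x,s_jx)\ne1\}
\]
does not depend on $x$. Over any finite union of pieces, $f$ agrees with a finite product of elements of the form $s^{-1}\cdot[g,sB]$. By \eqref{eq:hamming}, such products are dense. Separability follows from \eqref{eq:hamming} and the separability of the measure algebra of $X$.
\end{proof}

Let $N:=\overline D$. By Proposition \ref{prop:completion}, $N$ is of finite type, the map $N_0\ni g\mapsto[g,X]$ extends to an embedding of $K$ into $N$, and the action of $\Gamma$ extends to an action on $N$ by $e^6$-Lipschitz automorphisms. The group $N$ is abelian if $K$ is. By Lemma \ref{lem:semidirect} and Theorem \ref{thm:gauge}, $N\rtimes\Gamma$ is unitarily representable and SIN.

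From now on, fix a continuous homomorphism $\rho\colon N\rtimes\Gamma\to\U(M)$, where $M$ has a faithful normal tracial state $\tau$. We use the notation $e(\cdot)$ and $\delta(\cdot)$ of \eqref{eq:delta}. Lemma \ref{lem:compress} cannot be applied directly, because the elements of $\mathbb F$ are implemented by elements of $\Gamma$ only piecewise over $X$. To deal with this, we will replace the trace of a projection by a quantity which is additive over $X$. The next lemma ensures that this quantity is finite.

For $B\subset X$, let $D_B$ be the normal subgroup of those $f\in D$ for which $f(x,\cdot)$ is trivial for $x\notin B$, and put $p_B:=e(D_B)$. By normality, $p_B$ lies in the center of $\rho(D)''$. Since $\Psi\le\mu(B)$ on $D_B$, we have
\begin{equation}\label{eq:pB}
p_{B\cup B'}=p_B\vee p_{B'},\qquad\rho(s)p_B\rho(s)^*=p_{sB},\qquad\tau(p_B)\le\delta(\mu(B)).
\end{equation}
For a finite partition $\mathcal Q$ of $X$, put $u_{\mathcal Q}:=\sum_{B\in\mathcal Q}p_B$. These operators commute, and they increase when $\mathcal Q$ is refined. For $c\in\mathbb N$, define
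\[
z_c:=\bigwedge_{\mathcal Q}1_{[0,c]}(u_{\mathcal Q}).
\]
This is a central projection of $\rho(D)''$ which commutes with $\rho(\Gamma)$.

\begin{lemma}\label{lem:z}
The projections $z_c$ increase to $1$ as $c\to\infty$.
\end{lemma}

\begin{proof}
Let $\varepsilon\in(0,1)$. Choose $\gamma\in(0,1)$ with $\delta(\gamma)\le\varepsilon$, and put $t:=\varepsilon\gamma$. Given $\mathcal Q$, let $Y$ be the random union of members of $\mathcal Q$ in which each member is included independently with probability $t$. Then $\mathbb E\,\mu(Y)=t$, so $\mu(Y)>\gamma$ with probability at most $\varepsilon$. By \eqref{eq:pB}, $\mathbb E\,\tau(p_Y)\le2\varepsilon$. On the other hand,
\[
\mathbb E(1-p_Y)=\prod_{B\in\mathcal Q}(1-tp_B)=(1-t)^{u_{\mathcal Q}}\le1_{[0,c]}(u_{\mathcal Q})+(1-t)^c.
\]
Hence $\tau(1_{[0,c]}(u_{\mathcal Q}))\ge1-2\varepsilon-(1-t)^c$. The projections $1_{[0,c]}(u_{\mathcal Q})$ form a decreasing net, so the same bound holds for $\tau(z_c)$. Let $c\to\infty$ and then $\varepsilon\to0$.
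\end{proof}

For a subgroup $L\le N_\infty$ and $B\subset X$, let $L[B]$ be the group generated by all $[g,B']$ with $g\in L$ and $B'\subset B$. Put $e(L,B):=e(L[B])$. Then $e(L,B)\in\rho(D)''$ and $e(L,B)\le p_B$. By \eqref{eq:hamming} and Lemma \ref{lem:support}(i),
\begin{equation}\label{eq:join}
e(L,B)=\bigvee_je(L,B_j)\qquad\text{for every countable partition }(B_j)\text{ of }B.
\end{equation}
For each $w\in\mathbb F$, the sets $X_{w,s}:=\{x;\ wx=sx\}$, $s\in\Gamma$, partition $X$. By Lemma \ref{lem:D}(iii),
\begin{equation}\label{eq:cov}
e(w\cdot L,wB)=\rho(s)e(L,B)\rho(s)^*,\qquad B\subset X_{w,s}.
\end{equation}
The following is our substitute for Lemma \ref{lem:compress}.

\begin{proposition}\label{prop:meascompress}
If $w\in\mathbb F$ and $w\cdot L\subset L$, then $e(w\cdot L,B)=e(L,B)$ for all $B\subset X$.
\end{proposition}

\begin{proof}
Fix $c\in\mathbb N$, and put $\tau_c:=\tau(z_c\,\cdot)$. This is a normal trace on $\rho(D)''$ which is invariant under conjugation by $\rho(\Gamma)$. For any subgroup $L'\le N_\infty$, define
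\[
\lambda_{L'}(B):=\sup\sum_j\tau_c(e(L',B_j)),
\]
where the supremum is over all finite partitions $(B_j)$ of $B$. A trace is subadditive on joins of projections. By \eqref{eq:join}, the sums therefore increase under refinement, and it follows that $\lambda_{L'}$ is finitely additive. If $\mathcal Q$ consists of the sets $B_j$ and $X\setminus B$, then
\[
z_c\sum_je(L',B_j)\le z_c\sum_jp_{B_j}\le z_cu_{\mathcal Q}p_B\le c\,p_B.
\]
Thus $\lambda_{L'}(B)\le c\,\delta(\mu(B))$, and $\lambda_{L'}$ is a finite, countably additive measure.

By \eqref{eq:cov}, $\lambda_{w\cdot L}(wX_{w,s})=\lambda_L(X_{w,s})$ for every $s\in\Gamma$. Summing over $s$ gives
\begin{equation}\label{eq:mass}
\lambda_{w\cdot L}(X)=\lambda_L(X).
\end{equation}
For $B\subset X$, put $d_B:=e(L,B)-e(w\cdot L,B)$. This is a projection, because $w\cdot L\subset L$. Fix $B$, and let $\mathcal Q$ be a finite partition of $X$ refining $\{B,X\setminus B\}$. By \eqref{eq:join},
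\[
e(L,B)=e(w\cdot L,B)\vee\bigvee_{B'\in\mathcal Q,\ B'\subset B}d_{B'}.
\]
Consequently
\[
\tau_c(d_B)\le\sum_{B'\in\mathcal Q}\tau_c(d_{B'})=\sum_{B'\in\mathcal Q}\tau_c(e(L,B'))-\sum_{B'\in\mathcal Q}\tau_c(e(w\cdot L,B')).
\]
Along the net of finite partitions, the right hand side converges to $\lambda_L(X)-\lambda_{w\cdot L}(X)$, which is $0$ by \eqref{eq:mass}. So $\tau(z_cd_B)=0$ for all $c$, and Lemma \ref{lem:z} gives $d_B=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We only have to show that $\rho$ is trivial on $N$. For subgroups $L,L'$ of $N_\infty$, write $L\sim L'$ if $e(L,B)=e(L',B)$ for all $B\subset X$. By \eqref{eq:join} and \eqref{eq:cov},
\[
e(w\cdot L,B)=\bigvee_{s\in\Gamma}\rho(s)\,e(L,\,w^{-1}B\cap X_{w,s})\,\rho(s)^*,\qquad w\in\mathbb F.
\]
Hence the action of $\mathbb F$ preserves the equivalence relation $\sim$. In particular,
\[
\{w\in\mathbb F;\ w\cdot L_k\sim L_k\}
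\]
is a subgroup of $\mathbb F$. It contains $a_k$ and $b_k$, by Propositions \ref{prop:free}(ii) and \ref{prop:meascompress}. Using Proposition \ref{prop:free}(iii) and Lemma \ref{lem:D}(ii), we obtain
\[
e(N_k,X)=\bigvee_{w\in\langle a_k,b_k\rangle}e(w\cdot L_k,X)=e(L_k,X).
\]
If $f\in L_k[X]$, then $f(x,\cdot)$ is supported on $\mathbb Fx$ and $f(x,x)\in L_k$. Therefore
\[
\Psi(f)=\int_X\psi(f(x,x))\,d\mu(x)\le1/k.
\]
By \eqref{eq:delta}, $\tau(e(N_k,X))\le\delta(1/k)$. The projections $e(N_k,X)$ increase with $k$, so they all vanish. Thus the kernel of $\rho$ contains every $[g,B]$. It is a closed normal subgroup of $N\rtimes\Gamma$, so it contains $N$ by Lemma \ref{lem:D}(iv).
\end{proof}

The groups constructed for Theorem \ref{thm:main}(a) are not topologically simple. Indeed, if we replace $G_1$ by the trivial group and keep the later stages, we obtain a continuous homomorphism with non-trivial kernel and non-trivial image. We have not been able to decide the following.

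\begin{question}
Is every topologically simple, unitarily representable SIN Polish group of finite type?
\end{question}

\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

We record two standard facts in the form in which they were used above.

\begin{proposition}\label{prop:completion}
Let $\psi$ be a $C$-invariant gauge on a group $G$. Then
\[
d(g,h):=\sup_{k\in G}\psi(kg^{-1}hk^{-1})^{1/2}
\]
is a bi-invariant metric, and
\[
\psi(g^{-1}h)\le d(g,h)^2\le C\psi(g^{-1}h),\qquad g,h\in G.
\]
Suppose that $(G,d)$ is separable, and let $\overline G$ be its completion.
\begin{itemize}
\item[{\rm(i)}] $\overline G$ is a unitarily representable {\rm SIN} Polish group, and $\psi$ extends to a compatible $C$-invariant gauge on it. If $C=1$, then $\overline G$ is of finite type.
\item[{\rm(ii)}] An action on $G$ by $C'$-Lipschitz automorphisms extends to such an action on $\overline G$.
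\item[{\rm(iii)}] If $G$ is Polish and $\psi$ is compatible, then $\overline G=G$.
\item[{\rm(iv)}] Let $K$ be a Polish group with a compatible $C'$-invariant gauge, and let $K_0\le K$ be dense. Every gauge-preserving homomorphism $K_0\to G$ extends to an embedding of $K$ into $\overline G$.
\end{itemize}
\end{proposition}

\begin{proof}
For the GNS triple $(\pi,H,\xi)$ of $1-\psi$, we have $\|\pi(g)\xi-\xi\|^2=2\psi(g)$. So $\psi^{1/2}$ is symmetric and subadditive, which gives the assertions about $d$.

(i) The completion of a group in a bi-invariant metric is again a group with a bi-invariant metric. Since $|\psi(g)^{1/2}-\psi(h)^{1/2}|\le d(g,h)$, the function $\psi$ extends continuously to $\overline G$. Positive definiteness and the inequalities above pass to the limit, so the extension is a compatible $C$-invariant gauge. Its GNS representation $\pi$ is continuous and acts on a separable Hilbert space. If $\pi(g_n)\to1$ strongly, then $\psi(g_n)\to0$, and so $g_n\to1$. Thus $\pi$ is an isomorphism onto its image. The image is closed, because a Polish subgroup of a Polish group is closed. If $C=1$, the vector state of $\xi$ is tracial on $\pi(\overline G)''$, and it is faithful because $\xi$ is cyclic. Hence this algebra is finite.

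(ii) Lipschitz automorphisms are uniformly continuous for $d$.

(iii) In this case $G$ is a dense Polish subgroup of $\overline G$.

(iv) The homomorphism is bi-Lipschitz for the associated metrics, and $K$ is complete by (iii).
\end{proof}

\begin{lemma}\label{lem:support}
Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$, acting on $L^2(M,\tau)$. Let $\rho\colon G\to\U(M)$ be a continuous homomorphism. For $L\le G$, let $e(L)$ be the projection onto the orthogonal complement of the $\rho(L)$-fixed vectors. Then $e(L)\in\rho(L)''$, and the following statements hold.
\begin{itemize}
\item[{\rm(i)}] If the subgroups $L_i\le L$ generate a dense subgroup of $L$, then $e(L)=\bigvee_ie(L_i)$.
\item[{\rm(ii)}] $e(hLh^{-1})=\rho(h)e(L)\rho(h)^*$ for all $h\in G$.
\item[{\rm(iii)}] $\tau(e(L))\le\sup_{g\in L}\|\rho(g)-1\|_2^2$.
\end{itemize}
\end{lemma}

\begin{proof}
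The space of $\rho(L)$-fixed vectors is invariant under $\rho(L)'$, so $e(L)\in\rho(L)''$. Assertions (i) and (ii) follow from the definition. For (iii), put $\varepsilon:=\sup_{g\in L}\|\rho(g)-1\|_2$, and let $\hat1\in L^2(M,\tau)$ be the trace vector. The closed convex hull of $\rho(L)\hat1$ has a unique element of minimal norm. This element is fixed by $\rho(L)$ and lies within distance $\varepsilon$ of $\hat1$. Therefore $\tau(e(L))=\|e(L)\hat1\|^2\le\varepsilon^2$.
\end{proof}

\end{document}
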